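\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,tikz}

\newcommand{\incpro}{\operatorname{IncPro}}
\newcommand{\row}{\operatorname{Row}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inc}[2]{\mathrm{Inc}^{#1}(#2)}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:counter}}
\newtheorem*{MainB}{Theorem~\ref{thm:main}}
\newtheorem*{MainC}{Corollary~\ref{cor:cases}}
\newtheorem*{MainD}{Corollary~\ref{cor:iff}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A local rule for rowmotion and increasing labeling promotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

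\begin{document}

\begin{abstract}
In 2017, K.~Dilks, J.~Striker, and C.~Vorland stated that promotion on the increasing labelings of a finite poset has the same orbit structure as rowmotion on the order ideals of an associated poset, whenever the labels give a column toggle order. This statement cannot be proved at full strength, because it is false: for the five-element pentagon with labels at most $5$, promotion has three orbits and rowmotion has one.

In this paper, we prove a corrected theorem by a short direct argument. Promotion and rowmotion obey the same local rule, and delaying each label by its rank turns one into the other. The proof uses neither toggles nor any earlier theorem, and the bijection is explicit. It covers every case in which the original argument is valid, as well as every ranked poset with arbitrary restrictions on the labels. For posets with a least or greatest element, we show that this last statement characterizes the ranked ones.
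\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we revisit the main theorem of K.~Dilks, J.~Striker, and C.~Vorland \cite[Theorem~4.1]{DSV}, which relates \emph{promotion} on \emph{increasing labelings} to \emph{rowmotion} on order ideals. We show that the theorem is false as stated, supply the missing hypothesis, and prove the corrected statement directly from the definitions of the two maps.

Subsection~\ref{subsec:main} contains the definitions and statements. Subsection~\ref{subsec:history} reviews the earlier proofs and credits the ideas we borrow.

\subsection{Main results}\label{subsec:main}
All posets are finite, and $u\lessdot p$ means that $p$ covers $u$. A poset is \emph{ranked} if it has an integer-valued function $\rk$ with $\rk(p)=\rk(u)+1$ whenever $u\lessdot p$. We write $J(Q)$ for the set of order ideals of a poset $Q$. For $I\in J(Q)$, the \emph{rowmotion} $\row(I)$ is the order ideal whose maximal elements are the minimal elements of $Q\setminus I$. These elements determine $I$, so $\row$ is a permutation of $J(Q)$.

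The next three definitions are those of \cite{DSV}.

\begin{definition}
A \emph{restriction function} $R$ assigns a nonempty finite set $R(p)\subset\mathbb Z$ to each element $p$ of a poset $P$. The set $\inc{R}{P}$ of \emph{increasing labelings} consists of the functions $f$ on $P$ with $f(p)\in R(p)$ for all $p$ and $f(u)<f(p)$ for all $u\lessdot p$. We call $R$ \emph{consistent} if $\min R(u)<\min R(p)$ and $\max R(u)<\max R(p)$ for all $u\lessdot p$.
\end{definition}

As in \cite{DSV}, we always take $R$ to be consistent; this amounts to discarding labels that no increasing labeling uses. Let $R(p)^*=R(p)\setminus\{\max R(p)\}$, and for $k\in R(p)^*$ let $R(p)_{>k}$ be the next larger element of $R(p)$. For $k\in\mathbb Z\cup\{+\infty\}$, let $R(p)_{<k}$ be the largest element of $R(p)$ below $k$, or $-\infty$ if there is none.

\begin{definition}\label{def:pro}
Given $f\in\inc{R}{P}$, call $p$ \emph{$i$-switchable} if $i\in R(p)^*$, the label $f(p)$ is one of $i$ and $R(p)_{>i}$, and replacing it by the other one leaves $f$ increasing. The \emph{Bender--Knuth involution} $\rho_i$ makes this replacement at every $i$-switchable element. \emph{Promotion}, written $\incpro$, applies all the $\rho_i$ in increasing order of $i$.
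\end{definition}

Everything below an $i$-switchable element has a label less than $i$, so the $i$-switchable elements of any labeling form an antichain. Switching them therefore gives an increasing labeling with the same $i$-switchable elements. Thus $\rho_i$ is indeed an involution, and $\incpro$ is invertible.

\begin{definition}\label{def:gamma}
The poset $\Gamma(P,R)$ consists of the pairs $(p,k)$ with $p\in P$ and $k\in R(p)^*$. Its covering relations are those of the following forms between such pairs:
\begin{enumerate}
\item $(p,R(p)_{>k})\lessdot(p,k)$;
\item $(u,j)\lessdot(p,k)$, where $u\lessdot p$ and $k$ is the largest element of $R(p)$ with $R(u)_{<k}=j$.
\end{enumerate}
The map $H_\Gamma(p,k)=k$ is a \emph{column toggle order} if it changes by $\pm1$ along every covering relation.
\end{definition}

When $R$ comes from requiring only that the labels lie in $\{1,\ldots,q\}$, we write $\inc{q}{P}$ and $\Gamma(P,q)$.

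Theorem~4.1 of \cite{DSV} asserts that $\inc{R}{P}$ under $\incpro$ and $J(\Gamma(P,R))$ under $\row$ are in equivariant bijection whenever $H_\Gamma$ is a column toggle order. Our \textbf{first main result} refutes this.

\begin{MainA}
Let $P$ be the pentagon. Then $H_\Gamma$ is a column toggle order on $\Gamma(P,5)$, but no bijection $\inc{5}{P}\to J(\Gamma(P,5))$ takes $\incpro$ to $\row$.
\end{MainA}

What is missing is a rank function. We need one only along the covering relations that constrain the labels.

\begin{definition}
Write $u\prec p$ if $u\lessdot p$ and $\max R(u)\geq\min R(p)$. An \emph{$R$-rank function} is a map $r:P\to\mathbb Z$ with $r(p)=r(u)+1$ whenever $u\prec p$.
\end{definition}

Our \textbf{second main result} is the corrected theorem, with a formula for the bijection.

\begin{MainB}
If $r$ is an $R$-rank function on $P$, then
\[
\Phi(f)=\bigl\{(p,k)\in\Gamma(P,R)\ \big|\ k\geq \incpro^{-r(p)}(f)(p)\bigr\}
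\]
defines a bijection $\inc{R}{P}\to J(\Gamma(P,R))$ with $\Phi\circ\incpro=\row\circ\,\Phi$.
\end{MainB}

\begin{MainC}
An equivariant bijection from $\inc{R}{P}$ under $\incpro$ to $J(\Gamma(P,R))$ under $\row$ exists in each of these cases:
\begin{enumerate}
\item[(a)] $H_\Gamma$ is a column toggle order and $\Gamma(P,R)$ is ranked;
\item[(b)] $P$ is ranked and $R$ is any consistent restriction function.
\end{enumerate}
\end{MainC}

The argument of \cite{DSV} relies on a claim that forces $\Gamma(P,R)$ to be ranked (Remark~\ref{rem:gap}), so part (a) contains every case that argument establishes. Part (b) includes $\inc{q}{P}$ for ranked $P$. It also goes beyond the original statement, since it needs no column toggle order. Our \textbf{third main result} is a partial converse to part (b).

\begin{MainD}
Suppose $P$ has a least or a greatest element. Then $\incpro$ on $\inc{R}{P}$ and $\row$ on $J(\Gamma(P,R))$ have the same orbit structure for every consistent $R$ if and only if $P$ is ranked.
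\end{MainD}

\textbf{The sections are arranged as follows.} In Section~\ref{sec:labelings}, we identify labelings with order ideals. In Section~\ref{sec:rule}, we describe both actions by one local rule. In Section~\ref{sec:equiv}, we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:cases}. Section~\ref{sec:unranked}, on which those proofs do not depend, gives the counterexample and the partial converse.

\subsection{A short history of the correspondence}\label{subsec:history}

\subsubsection{Conjugacy in the toggle group}
P.~Cameron and D.~Fon-der-Flaass \cite{CF} factored rowmotion into involutions called \emph{toggles}. J.~Striker and N.~Williams \cite{SW} showed that on a ranked poset, toggling by rows is conjugate to toggling by columns. K.~Dilks, O.~Pechenik, and Striker \cite{DPS} extended this to higher dimensions, and so matched $K$-promotion on rectangular increasing tableaux with rowmotion on a product of three chains. These results concern ranked posets and are not affected by our counterexample.

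The proof in \cite{DSV} follows the same plan, in four stages. It computes the poset of meet irreducibles of $\inc{R}{P}$ in order to apply Birkhoff's theorem, translates each $\rho_i$ into toggles, invokes the theorem of Cameron and Fon-der-Flaass, and conjugates both toggle products to a third one by a lemma on Coxeter elements. J.~Bernstein, Striker, and Vorland \cite{BSV} build on this work to treat $P$-strict labelings. We keep the identification of labelings with order ideals from \cite[Theorem~2.14]{DSV}, but verify it directly, and we do not need the other three stages.

\subsubsection{Recombination}
The idea of assembling one object out of layers taken from successive members of an orbit is the \emph{recombination} of D.~Einstein and J.~Propp \cite{EP}. Vorland \cite{Vorland} extended it to higher dimensions and to ranked posets. Their proofs commute toggles until both promotion and rowmotion act one layer at a time. Pechenik \cite[Section~3]{Pechenik} points to recombination as the best tool for making the equivariant bijection explicit. Our map $\Phi$ is a recombination, carried out on labels, and these papers are the closest earlier work to Section~\ref{sec:equiv}.

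\subsubsection{Whirling}
Our local rule cycles a label through the values its neighbors allow. This move goes back to Propp; it appears as \emph{winching} in work of S.~Haddadan \cite{Haddadan} and as \emph{whirling} in work of M.~Joseph, Propp, and T.~Roby \cite{JPR}. M.~Plante and Roby \cite{PR} used toggles to identify rowmotion on $P\times[k]$ with whirling on bounded $P$-partitions. Lemma~\ref{lem:row} is the analogue of their theorem for $\Gamma(P,R)$. The simplification in this paper is that both this lemma and its counterpart for $\incpro$ can be read off from the definitions, for every $P$ and $R$. Equivariance is then a change of index.

\section{Increasing labelings as order ideals}\label{sec:labelings}
In this section, we identify $\inc{R}{P}$ with $J(\Gamma(P,R))$. For any function $f$ with $f(p)\in R(p)$ for all $p\in P$, let
\[
I(f)=\{(p,k)\in\Gamma(P,R)\mid k\geq f(p)\}.
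\]

\begin{lemma}\label{lem:witness}
If $u\lessdot p$, $x\in R(u)$, $y\in R(p)$, and $x\geq y$, then $\Gamma(P,R)$ has a relation $(u,j)\lessdot(p,k)$ with $j<x$ and $k\geq y$.
\end{lemma}

\begin{proof}
By consistency $j=R(u)_{<y}$ is finite, and $j<y\leq x$. Let $k\geq y$ be the largest element of $R(p)$ with $R(u)_{<k}=j$. Since $j<x$, we have $k\leq x\leq\max R(u)<\max R(p)$. So $(u,j)$ and $(p,k)$ both lie in $\Gamma(P,R)$, and they form a relation of type (2).
\end{proof}

\begin{lemma}\label{lem:bij}
The map $f\mapsto I(f)$ is a bijection from $\inc{R}{P}$ to $J(\Gamma(P,R))$.
\end{lemma}

\begin{proof}
A subset of $\Gamma(P,R)$ is closed downward under the relations of type (1) exactly when it has the form $I(f)$, and then $f$ is unique. Suppose $f$ is increasing, $(u,j)\lessdot(p,k)$ has type (2), and $(p,k)\in I(f)$. Then $f(u)<f(p)\leq k$, so $f(u)\leq R(u)_{<k}=j$ and $(u,j)\in I(f)$. Hence $I(f)$ is an order ideal. If instead $f(u)\geq f(p)$ for some $u\lessdot p$, then Lemma~\ref{lem:witness} with $x=f(u)$ and $y=f(p)$ shows that $I(f)$ is not an order ideal.
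\end{proof}

\section{Rowmotion and promotion by a local rule}\label{sec:rule}
In this section, we show that rowmotion and promotion update each label by the same rule. No rank function is needed yet.

If $u\lessdot p$ but $u\not\prec p$, then $f(u)<f(p)$ holds for any choice of allowed labels. We therefore set
\[
f^{\dn}(p)=\max\{f(u)\mid u\prec p\},\qquad f^{\up}(p)=\min\{f(v)\mid p\prec v\},
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. Changing one label $f(p)$ of an increasing labeling to $k\in R(p)$ leaves it increasing exactly when $f^{\dn}(p)<k<f^{\up}(p)$.

\begin{definition}\label{def:rule}
The \emph{local rule} at $p$ is
\[
w_p(x,k,y)=\begin{cases}R(p)_{<k}&\text{if }R(p)_{<k}>x,\\ R(p)_{<y}&\text{otherwise.}\end{cases}
\]
\end{definition}

In words, the label $k$ moves down one place if it stays above the lower bound $x$. Otherwise it is \emph{reset} to the largest value below the upper bound $y$.

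\begin{lemma}\label{lem:row}
If $f,g\in\inc{R}{P}$ and $I(g)=\row(I(f))$, then for all $p\in P$,
\begin{equation}\label{eq:row}
g(p)=w_p\bigl(f^{\dn}(p),\,f(p),\,g^{\up}(p)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The minimal elements outside an order ideal are those that can be added to it, and its maximal elements are those that can be removed. So by Lemma~\ref{lem:bij}, the minimal elements outside $I(f)$ are the pairs $(p,R(p)_{<f(p)})$ with $R(p)_{<f(p)}>f^{\dn}(p)$, and the maximal elements of $I(g)$ are the pairs $(p,g(p))$ with $g(p)\neq R(p)_{<g^{\up}(p)}$. These two sets are equal by the definition of rowmotion. Hence $g(p)=R(p)_{<f(p)}$ if $R(p)_{<f(p)}>f^{\dn}(p)$, and $g(p)=R(p)_{<g^{\up}(p)}$ otherwise.
\end{proof}

\begin{lemma}\label{lem:pro}
If $f\in\inc{R}{P}$ and $g=\incpro(f)$, then for all $p\in P$,
\begin{equation}\label{eq:pro}
g(p)=w_p\bigl(g^{\dn}(p),\,f(p),\,f^{\up}(p)\bigr).
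\end{equation}
\end{lemma}

\begin{proof}
Call the application of $\rho_i$ \emph{step $i$}. Two facts hold at the start of step $i$.
\begin{enumerate}
\item[(i)] A label less than $i$ never changes again, and a label at least $i$ stays at least $i$. This is because the remaining steps only exchange values that are at least $i$.
\item[(ii)] If the label of $p$ is at least $i$, then each $v>p$ still has its original label $f(v)$. For if $v$ had been switched at a step $j<i$, then $p$ would have had a label less than $j$ at that step, and would have kept it.
\end{enumerate}

Now follow the label of $p$, and put $k=R(p)_{<f(p)}$. Before step $f(p)$, only step $k$ can change this label. It does so exactly when $k$ is finite and every $u\prec p$ has a label less than $k$ at that step. By (i), this condition is equivalent to $k>g^{\dn}(p)$, and when it holds, $g(p)=k$.

Otherwise $p$ still has the label $f(p)$ at the start of step $f(p)$. By (ii), whenever step $i$ finds the label $i$ at $p$, it raises this label to the next element of $R(p)$ exactly when that element exists and is less than $f^{\up}(p)$. The steps in between leave $p$ alone. So the label climbs to $R(p)_{<f^{\up}(p)}$ and stays there.
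\end{proof}

\section{Equivariance}\label{sec:equiv}
In this section, we prove the corrected theorem. Equations \eqref{eq:row} and \eqref{eq:pro} differ only in timing: rowmotion reads the old labels below $p$ and the new labels above $p$, while promotion does the opposite. Delaying each label by its rank removes this difference.

\subsection{Delaying labels by rank}

\begin{theorem}\label{thm:main}
If $r$ is an $R$-rank function on $P$, then
\[
\Phi(f)=\bigl\{(p,k)\in\Gamma(P,R)\ \big|\ k\geq \incpro^{-r(p)}(f)(p)\bigr\}
\]
defines a bijection $\inc{R}{P}\to J(\Gamma(P,R))$ with $\Phi\circ\incpro=\row\circ\,\Phi$.
\end{theorem}

\begin{proof}
For $t\in\mathbb Z$, let $f_t=\incpro^t(f)$ and $h_t(p)=f_{t-r(p)}(p)$, so that $\Phi(f_t)=I(h_t)$. Fix $p$ and $t$, and put $s=t-r(p)$. Since $r$ is an $R$-rank function, $h_t^{\dn}(p)=f_{s+1}^{\dn}(p)$ and $h_{t+1}^{\up}(p)=f_s^{\up}(p)$. So Lemma~\ref{lem:pro} gives
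\begin{equation}\label{eq:shift}
h_{t+1}(p)=f_{s+1}(p)=w_p\bigl(f_{s+1}^{\dn}(p),\,f_s(p),\,f_s^{\up}(p)\bigr)=w_p\bigl(h_t^{\dn}(p),\,h_t(p),\,h_{t+1}^{\up}(p)\bigr).
\end{equation}
As $f_s(p)<f_s^{\up}(p)$, both cases of the local rule yield $h_{t+1}(p)<f_s^{\up}(p)=h_{t+1}^{\up}(p)$. Thus every $h_t$ is increasing, and $I(h_t)$ is an order ideal.

Equation \eqref{eq:row} determines $g$ from $f$, working down from the top of $P$, and \eqref{eq:shift} is this equation for the pair $h_t,h_{t+1}$. Therefore $I(h_{t+1})=\row(I(h_t))$ for all $t$, which is the required equivariance.

It follows that $\Phi(f)=I(h_0)$ determines every $h_t$, and so determines each label $f(p)=h_{r(p)}(p)$. Hence $\Phi$ is injective. Its domain and codomain have the same finite size by Lemma~\ref{lem:bij}, so it is a bijection.
\end{proof}

\begin{example}
Let $P$ be the chain $a\lessdot b\lessdot c$ with ranks $0,1,2$, and let $R(a)=\{1,3\}$, $R(b)=\{2,4,5\}$, $R(c)=\{4,6\}$. Here $H_\Gamma$ is not a column toggle order, since $(b,4)\lessdot(b,2)$. The columns on the left form a promotion orbit. Rotating each row to the right by its rank gives the labelings of a rowmotion orbit.
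\[
\begin{array}{c|cccc}
 &f_0&f_1&f_2&f_3\\ \hline
c&6&4&6&6\\
b&4&2&2&5\\
a&3&1&1&1
\end{array}
\qquad\longmapsto\qquad
\begin{array}{c|cccc}
 &h_0&h_1&h_2&h_3\\ \hline
c&6&6&6&4\\
b&5&4&2&2\\
a&3&1&1&1
\end{array}
\]
\end{example}

\subsection{Applications to column toggle orders and ranked posets}

\begin{corollary}\label{cor:cases}
An equivariant bijection from $\inc{R}{P}$ under $\incpro$ to $J(\Gamma(P,R))$ under $\row$ exists in each of these cases:
\begin{enumerate}
\item[(a)] $H_\Gamma$ is a column toggle order and $\Gamma(P,R)$ is ranked;
\item[(b)] $P$ is ranked and $R$ is any consistent restriction function.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to find an $R$-rank function. In case (b), any rank function on $P$ is one.

In case (a), let $\rk$ be a rank function on $\Gamma(P,R)$. Going up a covering relation, the second coordinate falls by $1$ in type (1) and rises by $1$ in type (2). So $\rk(p,k)+k$ is constant along relations of type (1) and rises by $2$ along those of type (2). We may therefore set $r(p)=\lfloor(\rk(p,k)+k)/2\rfloor$ for any $k\in R(p)^*$, with $r(p)=0$ if $R(p)^*$ is empty. If $u\prec p$, then Lemma~\ref{lem:witness} with $x=\max R(u)$ and $y=\min R(p)$ gives a relation $(u,j)\lessdot(p,k)$, so $r(p)=r(u)+1$.
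\end{proof}

\section{Posets that are not ranked}\label{sec:unranked}
In this section, we show that the rank hypothesis cannot be dropped.

\subsection{A counterexample}
The \emph{pentagon} is the poset with covering relations $a\lessdot b\lessdot e$ and $a\lessdot c\lessdot d\lessdot e$. See Figure~\ref{fig:pentagon}.

\begin{figure}[htbp]
\begin{tikzpicture}[every node/.style={draw,circle,inner sep=.4ex,minimum size=4ex}]
\node (a) at (0,0) {$a$};
\node (b) at (-1,1.5) {$b$};
\node (c) at (1,1) {$c$};
\node (d) at (1,2) {$d$};
\node (e) at (0,3) {$e$};
\draw (a)--(b)--(e)--(d)--(c)--(a);
\node (a1) at (7,0) {$a_1$};
\node (c2) at (8,1) {$c_2$};
\node (d3) at (8,2) {$d_3$};
\node (e4) at (7,3) {$e_4$};
\node (b3) at (5,0.7) {$b_3$};
\node (b2) at (5,2.3) {$b_2$};
\draw (a1)--(c2)--(d3)--(e4)--(b3)--(b2)--(a1);
\end{tikzpicture}
\caption{Left: The pentagon $P$; Right: $\Gamma(P,5)$, with $(p,k)$ written as $p_k$.}
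\label{fig:pentagon}
\end{figure}

\begin{theorem}\label{thm:counter}
Let $P$ be the pentagon. Then $H_\Gamma$ is a column toggle order on $\Gamma(P,5)$, but no bijection $\inc{5}{P}\to J(\Gamma(P,5))$ takes $\incpro$ to $\row$.
\end{theorem}

\begin{proof}
The allowed labels are $R(a)=\{1,2\}$, $R(b)=\{2,3,4\}$, $R(c)=\{2,3\}$, $R(d)=\{3,4\}$, and $R(e)=\{4,5\}$. Writing $p_k$ for $(p,k)$, the covering relations of $\Gamma(P,5)$ are
\[
a_1\lessdot c_2\lessdot d_3\lessdot e_4,\qquad a_1\lessdot b_2,\qquad b_3\lessdot b_2,\qquad b_3\lessdot e_4.
\]
Each changes the subscript by $\pm1$, so $H_\Gamma$ is a column toggle order. Listing order ideals by their maximal elements, rowmotion has the following orbit of size $13$:
\begin{gather*}
\emptyset\to\{a_1,b_3\}\to\{b_2,c_2\}\to\{d_3\}\to\{b_3\}\to\{a_1\}\to\{b_3,c_2\}\\
\to\{b_2,d_3\}\to\{e_4\}\to\{b_2\}\to\{c_2\}\to\{b_3,d_3\}\to\{b_2,e_4\}\to\emptyset.
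\end{gather*}

A labeling in $\inc{5}{P}$ omits exactly one of $1,2,3,4,5$ on the chain $a,c,d,e$, which leaves $2,3,3,3,2$ choices for the label of $b$, respectively. So $|\inc{5}{P}|=13$. Three of these labelings use all five values. On such a labeling, $\rho_i$ either swaps the labels $i$ and $i+1$ or does nothing, so $\incpro$ permutes these three. Hence $\incpro$ has no orbit of size $13$.
\end{proof}

Written as words $f(a)f(b)f(c)f(d)f(e)$, the promotion orbits are
\begin{gather*}
(12345,\ 14235,\ 13245),\\
(24345,\ 13234,\ 12235,\ 14245,\ 13345),\qquad
(23345,\ 12234,\ 13235,\ 12245,\ 14345).
\end{gather*}
Every poset with at most four elements is ranked, so by Corollary~\ref{cor:cases} no smaller $P$ gives a counterexample.

\begin{remark}\label{rem:gap}
The gap in \cite{DSV} is the sentence after Definition~4.10. There a poset is peeled into layers $L_1,L_2,\ldots$ of minimal elements, and the layer index is claimed to be a column toggle order. Since this index increases along every covering relation, the claim says that it is a rank function. For the pentagon, the layers of $\Gamma(P,5)$ are $\{a_1,b_3\}$, $\{b_2,c_2\}$, $\{d_3\}$, $\{e_4\}$, and the relation $b_3\lessdot e_4$ joins $L_1$ to $L_4$.

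The correspondence between $\incpro$ and toggle-promotion \cite[Theorem~4.31]{DSV} is correct: by Lemma~\ref{lem:bij}, switching $p$ between $i$ and $R(p)_{>i}$ is the same as toggling $(p,i)$. So besides Theorem~4.1 and Corollary~4.2 of \cite{DSV}, the example refutes the conjugacy statement \cite[Theorem~4.19]{DSV} for posets that are not ranked. It also applies to \cite[Corollary~2.24]{BSV} with $\ell=1$.
\end{remark}

\subsection{A partial converse}
If we may choose $R$, the failure extends to a large class of posets.

\begin{theorem}\label{thm:converse}
Suppose some interval of $P$ has maximal chains of different lengths, and let $n=|P|$. Then there is a consistent $R$ such that $\incpro$ on $\inc{R}{P}$ has an orbit of size $n$ and $\row$ on $J(\Gamma(P,R))$ has none.
\end{theorem}

\begin{proof}
Note that $n\geq5$. Take such an interval $[a,b]$ that is minimal under inclusion. For $a<x<b$, the maximal chains of $[a,b]$ through $x$ then have a common length $\ell(x)$, and comparable elements have the same value of $\ell$. So some linear extension $p_1,\ldots,p_n$ of $P$ lists $[a,b]$ consecutively, with the elements strictly between $a$ and $b$ in weakly increasing order of $\ell$. Let $U(p)$ be the first upper cover of $p$ in this list, and $D(p)$ the last lower cover, when these exist. Iterating $U$ from $a$ traces a shortest maximal chain of $[a,b]$, and iterating $D$ from $b$ traces a longest one.

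Put $\alpha(p_i)=in+1$ and $\beta(p_i)=in+n$, and define
\[
R(p)=\{\alpha(p),\alpha(p)+1,\ldots,\beta(p)\}\cup\{\beta(D(p)),\ \alpha(U(p))\},
\]
omitting undefined terms. For $u\lessdot p$ we have
\begin{equation}\label{eq:bounds}
\max R(u)\leq\alpha(p)\qquad\text{and}\qquad\beta(u)\leq\min R(p),
\end{equation}
so $R$ is consistent. Also $D(p)\prec p\prec U(p)$.

\smallskip
\textbf{Promotion:} Equation \eqref{eq:pro} determines $g$ from $f$, working up from the bottom of $P$. It holds for $f=\beta-s$ and $g=\beta-s-1$ when $0\leq s\leq n-2$. It also holds for $f=\alpha$ and $g=\beta$, since $R(p)_{<\alpha(p)}=\beta^{\dn}(p)$ and $R(p)_{<\alpha^{\up}(p)}=\beta(p)$. So the labelings $\beta,\beta-1,\ldots,\alpha$ form an orbit of size $n$.

\smallskip
\textbf{Rowmotion:} Suppose the order ideals $I(h_t)$, $t\in\mathbb Z/n\mathbb Z$, form an orbit. By \eqref{eq:row} and \eqref{eq:bounds}, the label of $p$ moves down $R(p)$ one place at a time, except for resets, which start at a label at most $\alpha(p)+1$ and end at a label at least $\beta(p)-1$. Resets are thus at least $n-2>n/2$ steps apart. So there is exactly one per period, and the labels of $p$ are $n$ consecutive elements of $R(p)$.

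If these omit $\alpha(p)$, the reset starts at $\alpha(p)+1$. Then some $u\lessdot p$ takes the label $\alpha(p)>\beta(u)$, and so the labels of $u$ omit $\alpha(u)$. This descent cannot go on forever, so no $p$ omits $\alpha(p)$. Likewise, if $p$ omits $\beta(p)$, then some $v\gtrdot p$ takes the label $\beta(p)<\alpha(v)$ and omits $\beta(v)$, so no $p$ omits $\beta(p)$. Hence each $p$ runs through exactly $\beta(p),\ldots,\alpha(p)$. Let $\tau(p)\in\mathbb Z/n\mathbb Z$ be the time at which its label is $\beta(p)$.

The label of $p$ does not continue from $\alpha(p)$ down to $\beta(D(p))$, so by \eqref{eq:row}, $D(p)$ has the label $\beta(D(p))$ at time $\tau(p)-1$. It is not reset to $\alpha(U(p))$, so $U(p)$ has the label $\alpha(U(p))$ at time $\tau(p)$. Thus $\tau(D(p))=\tau(p)-1$ and $\tau(U(p))=\tau(p)+1$. The lengths of a shortest and a longest maximal chain of $[a,b]$ are therefore both congruent to $\tau(b)-\tau(a)$ modulo $n$. This is impossible, since they are distinct and less than $n$.
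\end{proof}

\begin{corollary}\label{cor:iff}
Suppose $P$ has a least or a greatest element. Then $\incpro$ on $\inc{R}{P}$ and $\row$ on $J(\Gamma(P,R))$ have the same orbit structure for every consistent $R$ if and only if $P$ is ranked.
\end{corollary}

\begin{proof}
If $P$ is ranked, apply Corollary~\ref{cor:cases}(b). Conversely, if the orbit structures always agree, then by Theorem~\ref{thm:converse} the maximal chains of each interval have a common length. The length of $[\hat0,p]$, or minus the length of $[p,\hat1]$, is then a rank function.
\end{proof}

We do not know whether Corollary~\ref{cor:iff} holds for every finite poset.

\end{document}
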